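\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
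\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\qi}{\simeq_{\mathrm{qi}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Quasi-isometry classes via Floyd boundaries]{Quasi-isometry classes of automorphism groups of K3 surfaces via Floyd boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how much of the N\'eron--Severi lattice of a K3 surface is determined by the quasi-isometry class of its automorphism group. For K3 surfaces of Picard rank at least 4 containing a $(-2)$-curve, we prove that each class comes from only finitely many lattices. With finitely many exceptions, the class determines the Picard rank, and it determines the discriminant up to a bounded power. As an application, we obtain infinitely many quasi-isometry classes of hyperbolic automorphism groups in Picard rank 5, the case left open by Kikuta. Hence 4 and 5 are exactly the Picard ranks with infinitely many such classes.
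\end{abstract}
\maketitle

\section{Introduction}

\subsection{Automorphism groups of K3 surfaces}

Let $X$ be a projective K3 surface over an algebraically closed field, with N\'eron--Severi lattice $\NS(X)$. We write
\[
 \rho(X):=\rk\NS(X),\qquad D(X):=|\det\NS(X)|
\]
for its Picard rank and its discriminant. Except in the definition of $Q_\rho$ below, we assume throughout that $X$ is not supersingular in characteristic $2$.

By the Torelli theorem and the work of Sterk \cite{Ste85} and Lieblich--Maulik \cite{LM18}, the group $\Aut(X)$ is finitely generated, and $\NS(X)$ determines it up to finite groups. It acts on a real hyperbolic space of dimension $\rho(X)-1$. Kikuta \cite{Kik24}, and Takatsu \cite{Tak23} over $\CC$, showed that this action is geometrically finite. Building on this, Fujiwara--Oguiso--Yu \cite{FOY25} proved that just $166$ lattices of rank at least 6 belong to complex K3 surfaces with non-elementary hyperbolic automorphism group. They also observed that examples of Nikulin \cite{Nik83} give infinitely many such lattices in rank 5.

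\subsection{Quasi-isometry classes of automorphism groups}

Kikuta \cite{Kik26} initiated the classification of these groups up to quasi-isometry. Let $Q_\rho$ be the number of quasi-isometry classes of non-elementary hyperbolic groups $\Aut(X)$ with $\rho(X)=\rho$, where the ground field is allowed to vary. Kikuta proved that $Q_4=\infty$ \cite[Theorem~A]{Kik26} and that $Q_\rho$ is finite for $\rho\leq3$ and, using \cite{FOY25}, for $\rho\geq6$. The case $\rho=5$ was left open. Our first result settles it.

\begin{thmA}[Theorem~\ref{thm:five}]
We have $Q_5=\infty$. Consequently, $Q_\rho=\infty$ if and only if $\rho\in\{4,5\}$.
\end{thmA}

The proof that $Q_4=\infty$ rests on a rigidity theorem for K3 surfaces of \emph{Sierpi\'nski type}. These have $\rho(X)\geq4$ and contain a $(-2)$-curve, and any two distinct $(-2)$-curves on them have intersection number at least 3. Two of them have quasi-isometric automorphism groups exactly when some rational isometry of their N\'eron--Severi lattices identifies the sets of roots \cite[Theorem~D]{Kik26}. Such surfaces exist only in Picard ranks 4 and 5, and in rank 5 their automorphism groups are never hyperbolic \cite[Theorem~C]{Kik26}.

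We deduce Theorem~A from a rigidity theorem up to finite ambiguity. It holds in every Picard rank at least 4, with no condition on intersection numbers or on hyperbolicity.

\begin{thmB}[Theorem~\ref{thm:rigidity}]
Consider K3 surfaces $X$ with $\rho(X)\geq4$ which contain a $(-2)$-curve.
\begin{enumerate}
\item Those for which $\Aut(X)$ lies in a given quasi-isometry class have only finitely many N\'eron--Severi lattices, up to isometry.
\item There is an absolute constant $C_0$ with the following property. If $D(X)\geq C_0$ and $Y$ is any K3 surface with $\Aut(Y)\qi\Aut(X)$, then $Y$ contains a $(-2)$-curve, and
\[
 \rho(Y)=\rho(X),\qquad D(X)^{1/C_0}\leq D(Y)\leq D(X)^{C_0}.
\]
\end{enumerate}
\end{thmB}

None of the hypotheses can be dropped (Remark~\ref{rem:sharp}). If hyperbolicity is not required, Theorem~B gives infinitely many quasi-isometry classes in each Picard rank $\rho\in\{4,\ldots,20,22\}$ (Corollary~\ref{cor:all}).

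\subsection{The energy exponent}

For a general K3 surface, the round balls attached to the $(-2)$-curves overlap, so the rigidity of Schottky sets used in \cite{Kik26} does not apply. We use a numerical invariant instead. The \emph{energy exponent} $\fp(G)$ of a finitely generated group $G$ is the infimum of the $p\geq1$ for which a continuous map of finite $p$-energy on the Floyd completion of $G$ can be finite-to-one on the boundary (Definition~\ref{def:exponent}).

\begin{thmC}[Theorem~\ref{thm:exponent}]
There are absolute constants $c,C>0$ such that the following holds for every K3 surface $X$ with $\rho=\rho(X)\geq4$. If $X$ contains no $(-2)$-curve, then $\fp(\Aut(X))=\rho-2$. Otherwise,
\[
 c\,D(X)^{-(\rho+1)}\leq\rho-2-\fp(\Aut(X))\leq C\,D(X)^{-1/(12\rho(\rho-1))}.
\]
\end{thmC}

The main point is the right-hand inequality. We enclose the root hyperplanes in convex sets on which some sublattice of $\NS(X)$ has small covolume. When $D(X)$ is large, at most $\rho-1$ of these sets come near any point outside their union. This produces a fractal cube in the limit set, in which each cube is divided into many subcubes and only boundedly many are removed. A function of finite $p$-energy is almost surely constant on this fractal, even for $p$ close to $\rho-2$. The left-hand inequality is derived from a spectral estimate of Burger--Canary \cite{BC94}.

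Several ideas are borrowed. The invariant is modelled on the description of conformal dimension by $\ell^p$-cohomology, due to Bourdon--Pajot \cite{BP03} and Bourdon--Kleiner \cite{BK15}. Puls \cite{Pul05} related $\ell^p$-cohomology to Floyd boundaries. Our use of covolumes follows reduction theory \cite{Gra84} and the non-divergence arguments of \cite{KM98,EM04}. The removal of cubes resembles McMullen's absolute game \cite{McM10}, and comparing discrete energies at successive scales is standard in analysis on fractals \cite{Kig23}. For groups obtained by cutting arithmetic manifolds along disjoint walls, Kapovich--Kontorovich \cite{KK21} used quasisymmetric rigidity to obtain infinitely many quasiconformally inequivalent sphere packings.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the known results that we use and defines the energy exponent. Section~\ref{sec:exponent} proves Theorem~C and then Theorem~B. Section~\ref{sec:infinite} constructs infinite families, and ends with the proof of Theorem~A.

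\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphism groups of K3 surfaces}

Let $L$ be an integral lattice of signature $(1,\rho-1)$. A component $\HH$ of $\{x\in L_\RR\mid x^2=1\}$ is a hyperbolic space of dimension $\rho-1$, whose distance we denote by $\dist$. The group $\Op(L)$ of isometries of $L$ preserving $\HH$ acts properly on $\HH$, with finite covolume if $\rho\geq3$. We put
\[
 O_4:=\{g\in\Op(L)\mid (g-1)L\subset4L\}.
\]
This subgroup is torsion-free, preserves orientation, and has index at most $4^{\rho^2}$.

Now let $L=\NS(X)$; see \cite{Huy16} and \cite[Section~2.1]{Kik26} for the following facts. A \emph{root} is a vector $r\in L$ with $r^2=-2$. Roots exist if and only if $X$ contains a $(-2)$-curve. The hyperplanes $r^\perp\cap\HH$ form a locally finite family. The components of their complement are the \emph{chambers}, and $\Op(L)$ permutes them transitively. The ample cone defines a chamber $\cA$. Let $\Gamma$ be the stabilizer of $\cA$ in $O_4$.

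\begin{theorem}[{\cite{Ste85,LM18}, \cite[Theorem~A]{Kik24}}]\label{thm:cone}
The homomorphism $\Aut(X)\to\Op(L)$ has finite kernel. Its image is geometrically finite and has finite index in the stabilizer of $\cA$.
\end{theorem}

Thus $\Gamma$ is geometrically finite and $\Gamma\qi\Aut(X)$.

If $e$ is the fiber class of a genus-one fibration $\pi$, then $e$ is primitive and isotropic, and $e^\perp/\ZZ e$ is an even negative definite lattice of rank $\rho-2$. By the Shioda--Tate formula, the Mordell--Weil group $\MW(\pi)$ of the Jacobian fibration is finite when the roots of $e^\perp/\ZZ e$ span it over $\QQ$.

\begin{theorem}[{\cite[Theorem~4.11]{Kik24}}]\label{thm:cc}
If $\Aut(X)$ is non-elementary and $\MW(\pi)$ is finite for every genus-one fibration $\pi$, then $\Aut(X)$ is convex-cocompact, and hence hyperbolic.
\end{theorem}

\subsection{Geometrically finite groups}

Let $G$ be a torsion-free discrete group of orientation-preserving isometries of $\HH^{d+1}$. Its \emph{critical exponent} $\delta(G)\leq d$ is the infimum of the $s\geq0$ with $\sum_{g\in G}e^{-s\dist(o,go)}<\infty$. Let $v(G)$ be the volume of the $1$-neighbourhood of the convex core of $\HH^{d+1}/G$. The group $G$ is geometrically finite if and only if $v(G)<\infty$ \cite{Bow93}.

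\begin{theorem}[Burger--Canary \cite{BC94}, Sullivan \cite{Sul87}]\label{thm:bc}
For $d\geq2$ there is $c_d>0$ such that, if $G$ is non-elementary, geometrically finite and of infinite covolume, then
\[
 d-\delta(G)\geq\min\{d/2,\ c_d\,v(G)^{-2}\}.
\]
\end{theorem}

Indeed, Burger--Canary bound the bottom $\lambda_0$ of the spectrum of $\HH^{d+1}/G$ below by a dimensional constant times $v(G)^{-2}$. By Sullivan, $\lambda_0=\delta(G)(d-\delta(G))$ if $\delta(G)\geq d/2$.

\subsection{Floyd boundaries}

Let $G$ be a group with a finite generating set and word length $|\cdot|$. Give each edge $\{g,h\}$ of the Cayley graph the length $(1+\min\{|g|,|h|\})^{-2}$. The completion $\overline G$ of $G$ for the resulting path metric is compact, and $\partial_FG:=\overline G\setminus G$ is the \emph{Floyd boundary} \cite{Flo80}. For a virtually abelian group it has at most two points.

\begin{theorem}[{Floyd \cite{Flo80}, Tukia \cite{Tuk88}; see also \cite[Section~1]{GP13}}]\label{thm:floyd}
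Let $G$ be a non-elementary geometrically finite group of isometries of $\HH^{d+1}$. An orbit map $g\mapsto go$ extends to a continuous map $\overline G\to\HH^{d+1}\cup\partial_\infty\HH^{d+1}$, which is at most two-to-one on $\partial_FG$.
\end{theorem}

For $p\geq1$, the \emph{$p$-energy} of an $\RR^m$-valued function $u$ on the vertices of a graph is the sum of $|u(x)-u(y)|^p$ over the edges $\{x,y\}$. Finite $p$-energy implies finite $p'$-energy for all $p'\geq p$.

\begin{definition}\label{def:exponent}
The \emph{energy exponent} $\fp(G)\in[1,\infty]$ is the infimum of the $p\geq1$ for which there is a continuous map $u:\overline G\to\RR^m$, for some $m$, such that $u$ has finite $p$-energy on the Cayley graph and all fibers of $u|_{\partial_FG}$ are finite.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $G$ and $H$ be finitely generated groups.
\begin{enumerate}
\item Let $\varphi$ be a map from the vertices of a graph of bounded degree to $G$. Assume that its fibers have bounded size and that it sends adjacent vertices to elements at bounded distance. If $u:G\to\RR^m$ has finite $p$-energy, then so has $u\circ\varphi$.
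\item If $H\qi G$, then $\fp(H)=\fp(G)$.
\item If $G$ is geometrically finite, then $\fp(G)\leq\max\{1,\delta(G)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join the images of the ends of each edge by a path of bounded length. Each edge of the Cayley graph lies on boundedly many of these paths, so H\"older's inequality gives the assertion.

(ii) A quasi-isometry $\varphi:H\to G$ sends neighbours to elements at bounded distance, and $1+|\varphi(h)|$ is comparable to $1+|h|$. Hence $\varphi$ is Lipschitz for the Floyd metrics, and extends to a continuous map $\overline\varphi$ with $\overline\varphi(\partial_FH)\subset\partial_FG$. A map at bounded distance from the identity induces the identity on the boundary. Using a quasi-inverse, we see that $\overline\varphi$ is injective on $\partial_FH$. By (i), if $u$ is as in Definition~\ref{def:exponent}, then so is $u\circ\overline\varphi$. Thus $\fp(H)\leq\fp(G)$, and equality follows by symmetry.

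(iii) If $G$ is elementary, then $\partial_FG$ is finite and a constant map shows that $\fp(G)=1$. Otherwise, let $u$ be the map of Theorem~\ref{thm:floyd}, with values in the closed Poincar\'e ball centred at $o$. For each generator $s$ we have $|u(gs)-u(g)|=O(e^{-\dist(o,go)})$. So $u$ has finite $p$-energy for $p>\delta(G)$.
\end{proof}

In particular, $\fp(\Aut(X))=\fp(\Gamma)$ depends only on $\NS(X)$, and it equals $1$ if $\rho(X)\leq3$.

\section{Energy exponents of automorphism groups}\label{sec:exponent}

In this section $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on the rank $\rho$. We put $d:=\rho-2$.

\subsection{Sublattices of small covolume}

Here $L$ is any integral lattice of signature $(1,\rho-1)$ with $\rho\geq3$, and $D:=|\det L|$. Each $x\in\HH$ defines a Euclidean norm
\[
 \|v\|_x^2:=2(v,x)^2-(v,v)
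\]
on $L_\RR$, and hence on its exterior powers. For this norm $L$ has covolume $\sqrt D$, and $|(v,w)|\leq\|v\|_x\|w\|_x$. We have $\|gv\|_{gx}=\|v\|_x$ for $g\in\Op(L)$.

A \emph{direction} at $x$ is a vector $\xi\in x^\perp$ with $\xi^2=-1$. The directions form a $d$-sphere, which we equip with its invariant probability measure. The geodesic in the direction $\xi$ is $x_\xi(t):=(\cosh t)x+(\sinh t)\xi$. Put $n_\pm:=(x\pm\xi)/\sqrt2$. By direct computation, the decomposition
\[
 L_\RR=\RR n_+\oplus\RR n_-\oplus\{x,\xi\}^\perp
\]
is orthogonal for every norm $\|\cdot\|_{x_\xi(t)}$. On the last summand the norm is independent of $t$, while
\begin{equation}\label{eq:diagonal}
 \|n_\pm\|_{x_\xi(t)}=e^{\mp t}.
\end{equation}

\begin{lemma}\label{lem:growth}
There is $T=T(\rho)>0$ such that the following hold for $0<k<\rho$ and $0\neq\omega\in\bigwedge^kL_\RR$.
\begin{enumerate}
\item The function $x\mapsto\log\|\omega\|_x$ is $1$-Lipschitz and has convex sublevel sets.
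\item For each $x$, we have $\log\|\omega\|_{x_\xi(T)}\geq\log\|\omega\|_x+2T/3$ outside a set of directions $\xi$ of measure at most $1/(4\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:diagonal},
\[
 \|\omega\|_{x_\xi(t)}^2=\alpha e^{2t}+\beta+\gamma e^{-2t},\qquad\alpha,\beta,\gamma\geq0,
\]
which gives (i). The coefficient $\alpha=\alpha(\xi,\omega)$ is the squared $\|\cdot\|_x$-norm of the orthogonal projection of $\omega$ to $n_-\wedge\bigwedge^{k-1}\{x,\xi\}^\perp$. These subspaces span $\bigwedge^kL_\RR$ when $\xi$ runs through an orthonormal basis of $x^\perp$ and its negative. Hence $\alpha(\cdot,\omega)$ is a nonzero real analytic function on a connected sphere, and its zero set has measure zero.

It follows that there is $\varepsilon\in(0,1)$ such that $\{\alpha(\cdot,\omega)<\varepsilon\}$ has measure at most $1/(4\rho)$ whenever $\|\omega\|_x=1$. Otherwise, a limit of counterexamples with $\varepsilon\to0$ would have a zero set of positive measure. All pairs $(L_\RR,x)$ of rank $\rho$ are isometric, so $\varepsilon$ depends only on $\rho$. Any $T$ with $T+\frac12\log\varepsilon\geq2T/3$ satisfies (ii).
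\end{proof}

For a subspace $V\subset L_\QQ$ of dimension $k$, let $\omega_V$ be the exterior product of a basis of $V\cap L$, with $\omega_0=1$. For $M>0$, define
\[
 F_M(x,V):=\log\|\omega_V\|_x-\frac{k}{2\rho}\log D+Mk(\rho-k).
\]
This vanishes for $V=0$ and for $V=L_\QQ$. Set
\[
 f_M(x):=\min_{0\neq V\neq L_\QQ}F_M(x,V),\qquad
 \Omega_M:=\{x\in\HH\mid f_M(x)\geq0\}.
\]
The minimum exists because $\bigwedge^kL$ is discrete. The function $f_M$ is $1$-Lipschitz and $\Op(L)$-invariant. Taking $V$ to be a line, we get
\begin{equation}\label{eq:long}
 \|v\|_x\geq e^{-(\rho-1)M}D^{1/(2\rho)}\qquad(x\in\Omega_M,\ 0\neq v\in L).
\end{equation}

\begin{lemma}\label{lem:flag}
Let $x\in\HH$ and $\mu:=\min\{f_M(x),0\}$. At most $\rho-1$ nonzero proper subspaces $V$ satisfy $F_M(x,V)<\mu+M$.
\end{lemma}

\begin{proof}
It suffices to show that they are totally ordered by inclusion. Suppose that two of them, $V$ and $W$, are incomparable. Let $i,j\geq1$ be the codimensions of $V\cap W$ in $V$ and in $W$. Covolumes satisfy the standard inequality
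\[
 \|\omega_{V\cap W}\|_x\|\omega_{V+W}\|_x\leq\|\omega_V\|_x\|\omega_W\|_x;
\]
see \cite{Gra84}. The function $\psi(k)=k(\rho-k)$ satisfies $\psi(k)+\psi(k+i+j)=\psi(k+i)+\psi(k+j)-2ij$. Therefore
\[
 2\mu\leq F_M(x,V\cap W)+F_M(x,V+W)\leq F_M(x,V)+F_M(x,W)-2Mij<2\mu,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:compact}
There is $C_M$, depending only on $\rho$ and $M$, such that $\Omega_M$ is covered by the $\Op(L)$-translates of at most $C_MD^{(\rho+1)/2}$ balls of radius $C_M$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $M$. Let $x\in\Omega_M$. By Hermite's reduction theorem, $L$ has a basis $(v_i)$ with $\prod_i\|v_i\|_x\leq C\sqrt D$. Then \eqref{eq:long} gives
\begin{equation}\label{eq:basis}
 \|v_i\|_x\leq CD^{1/(2\rho)}\qquad(1\leq i\leq\rho).
\end{equation}
The integers $(v_i,v_j)$ are at most $CD^{1/\rho}$ in absolute value. So there are at most $CD^{(\rho+1)/2}$ possible intersection matrices.

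Suppose that $x,y\in\Omega_M$ give the same matrix. An isometry $g$ of $L$ carries one basis to the other, and one of $\pm g$ lies in $\Op(L)$. After translating $y$, we may therefore assume that one basis satisfies \eqref{eq:basis} at both $x$ and $y$. In this basis, the positive definite forms $D^{-1/\rho}\|\cdot\|_x^2$ and $D^{-1/\rho}\|\cdot\|_y^2$ have bounded coefficients and determinant one. Their eigenvalues thus lie in $[c,C]$, so $\|\cdot\|_y\leq C\|\cdot\|_x$. By \eqref{eq:diagonal}, $\dist(x,y)\leq\log C$.
\end{proof}

From now on we put $M_0:=2T$, with $T$ as in Lemma~\ref{lem:growth}. Polynomial bounds for the covolume of $\Op(L)$ are classical, but the next proof gives one at no extra cost.

\begin{proposition}\label{prop:volume}
The set $\Omega_{M_0}$ is nonempty, and $\vol(\HH/\Op(L))\leq CD^{(\rho+1)/2}$.
\end{proposition}

\begin{proof}
Write $f=f_{M_0}$ and $\Phi(x,\xi):=f(x_\xi(T))-f(x)$, so that $|\Phi|\leq T$. Reversing geodesic segments of length $T$ is an involution of the unit tangent bundle of $\HH/\Op(L)$. It preserves the finite Liouville measure and changes the sign of $\Phi$. Hence $\Phi$ has integral zero.

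Let $x\notin\Omega_{M_0}$. By Lemma~\ref{lem:flag}, all nonzero proper subspaces $V$, with at most $\rho-1$ exceptions, satisfy $F_{M_0}(x,V)\geq f(x)+2T$. For these, $F_{M_0}(x_\xi(T),V)\geq f(x)+T$ for every $\xi$. Applying Lemma~\ref{lem:growth}~(ii) to the exceptions, we obtain $\Phi(x,\xi)\geq2T/3$ on a set of directions of measure at least $3/4$. So the mean of $\Phi(x,\cdot)$ is at least $T/2-T/4=T/4$.

For $x\in\Omega_{M_0}$ this mean is at least $-T$. Since the total integral vanishes,
\[
 \vol(\HH/\Op(L))\leq5\vol(\Omega_{M_0}/\Op(L)).
\]
This shows that $\Omega_{M_0}\neq\varnothing$, and Lemma~\ref{lem:compact} gives the bound.
\end{proof}

\subsection{Systems of cubes}

Assume now that $d\geq2$, and fix an integer $N\geq2$. A \emph{cube of level $k$} is one of the $N^{dk}$ closed cubes of side $N^{-k}$ which subdivide $K_0:=[0,1]^d$. The \emph{children} of such a cube $K$ are the cubes of level $k+1$ contained in it. We index them by their position as $K[a]$, where $a\in\{1,\ldots,N\}^d$.

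\begin{definition}
An \emph{$(N,b)$-system} is a family $\cK$ of cubes which contains $K_0$, is closed under taking parents, and contains all but at most $b$ children of each of its members. A \emph{branch} is a sequence $K_0\supset K_1\supset\cdots$ in $\cK$ with $K_k$ of level $k$. Its \emph{endpoint} is the point $\bigcap_kK_k$.
\end{definition}

Given $o\in\HH$, identify $\HH$ with the upper half-space $\RR^d\times(0,\infty)$ so that $o=(0,1)$. For a cube $K$ of level $k$ with centre $z_K$, put $x_K:=(z_K,N^{-k})$.

\begin{proposition}\label{prop:system}
Let $o\in\Omega_{M_0}$, and put
\[
 M:=M_0+\log\bigl((d+4)N^2\bigr),\qquad b:=(d+1)4^d.
\]
There is an $(N,b)$-system $\cK$ such that each $x_K$ with $K\in\cK$ is joined to $o$ by a path in $\Omega_M$.
\end{proposition}

\begin{proof}
We use the distance formula in the form
\begin{equation}\label{eq:distance}
 e^{\dist((z,t),(z',t'))}\leq\frac{|z-z'|^2+t^2+t'^2}{tt'}.
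\end{equation}
The set $B:=\{(z,t)\in\HH\mid|z|^2+t^2\leq d+1\}$ is a hyperbolic half-space containing $K_0\times(0,1]$. For each nonzero proper subspace $V$, the set
\[
 U_V:=\{x\in B\mid F_M(x,V)<0\}
\]
is convex by Lemma~\ref{lem:growth}~(i). We consider only those $V$ with $U_V\neq\varnothing$. Let $t_V$ be the supremum of the height $t$ on $U_V$, and let $S_V\subset\RR^d$ be the vertical projection of $U_V$.

Since $F_M(o,V)\geq M-M_0$, every $(z,t)\in U_V$ satisfies
\[
 (d+4)N^2<e^{\dist(o,(z,t))}\leq(d+2)/t.
\]
In particular $t_V\leq N^{-1}$. Define the \emph{level} of $V$ to be the integer $k\geq1$ with $N^{-k-1}<t_V\leq N^{-k}$. If the projections of two points are at distance $\ell$, then the geodesic segment between the points passes over the midpoint of the projections at height at least $\ell/2$. By convexity, $S_V$ has diameter at most $2t_V\leq2N^{-k}$. So it meets at most $4^d$ cubes of level $k$.

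Define $\cK$ inductively, starting from $K_0$. A cube of level $k\geq1$ belongs to $\cK$ if its parent does and it meets no $S_V$ with $V$ of level $k$. For $K\in\cK$ of level $k$, we then have
\begin{equation}\label{eq:column}
 K\times(N^{-k-1},1]\subset\Omega_M.
\end{equation}
Indeed, if this set met $U_V$, then $V$ would have level $j\leq k$, and the ancestor of $K$ of level $j$ would meet $S_V$. By \eqref{eq:column}, we can join $x_K$ vertically to $K_0\times\{1\}$, and then horizontally to $o$, inside $\Omega_M$.

It remains to count the removed children of $K$. Let $V$ have level $k+1$ and suppose that $S_V$ meets $K$. Choose $y=(z,t)\in U_V$ with $t>N^{-k-2}$. Then
\[
 |z-z_K|\leq\tfrac12\sqrt d\,N^{-k}+2N^{-k-1}\leq\bigl(\tfrac12\sqrt d+1\bigr)N^{-k},
\]
so \eqref{eq:distance} gives $e^{\dist(x_K,y)}\leq(d+4)N^2\leq e^M$. Hence $F_M(x_K,V)<M$. As $x_K\in\Omega_M$, Lemma~\ref{lem:flag} shows that there are at most $\rho-1=d+1$ such $V$. Together they remove at most $b$ children.
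\end{proof}

The number $b$ does not depend on $N$. We next show that this forces functions of finite energy to degenerate. Two members of $\cK$ of the same level are \emph{adjacent} if they share a face of codimension one, and we then call the pair an \emph{edge}. For $u:\cK\to\RR^m$, let $\cE_k(u)$ be the $p$-energy of $u$ on the resulting graph of level $k$.

\begin{proposition}\label{prop:liouville}
For $d\geq2$ and $b\geq1$, there is $N_0$ with the following property. Let $N\geq N_0$, let $\cK$ be an $(N,b)$-system, and put $p:=d-N^{-1/3}$. Suppose that $u:\cK\to\RR^m$ is bounded, converges along every branch, and satisfies $\sup_k\cE_k(u)<\infty$. Then there is a set of branches, with uncountably many distinct endpoints, along which $u$ has the same limit.
\end{proposition}

\begin{proof}
In this proof the constants depend only on $d$ and $b$. We take $N_0\geq\max\{8,4b\}$, so that $3/2\leq p\leq d$.

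For $K\in\cK$, let $I_i(K)\subset\{1,\ldots,N\}$ consist of the numbers which are not the $i$-th index of a removed child of $K$. Put $I(K):=\prod_iI_i(K)$. Then $|I_i(K)|\geq N-b$, and
\begin{equation}\label{eq:safe}
 K[a]\in\cK\quad\text{if }a_i\in I_i(K)\text{ for at least one }i.
\end{equation}
For any $w:\cK\to\RR^m$, let $Pw(K)$ be the mean of $w(K[a])$ over $a\in I(K)$. Let $\cE_K(w)$ be the $p$-energy of $w$ on the children of $K$ in $\cK$.

\smallskip
\noindent\emph{Step 1: one cube.} We claim that
\begin{equation}\label{eq:poincare}
 \frac1{|I(K)|}\sum_{a\in I(K)}|w(K[a])-Pw(K)|^p\leq CN^{p-d}\cE_K(w).
\end{equation}
Choose $a,a'\in I(K)$ independently and uniformly. Join $K[a]$ to $K[a']$ by changing the first index, then the second, and so on. This path has at most $dN$ edges. While the $i$-th index changes, the others are $a'_1,\ldots,a'_{i-1},a_{i+1},\ldots,a_d$. Since $d\geq2$, the path stays in $\cK$ by \eqref{eq:safe}. Moreover, it uses any given edge with probability at most $(N-b)^{1-d}$. By H\"older's inequality, the expectation of $|w(K[a])-w(K[a'])|^p$ is at most $(dN)^{p-1}(N-b)^{1-d}\cE_K(w)$. Jensen's inequality in $a'$ gives \eqref{eq:poincare}.

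\smallskip
\noindent\emph{Step 2: successive levels.} We claim that, for $N_0$ large, there is $\lambda<1$ such that
\begin{equation}\label{eq:contraction}
 \cE_k(Pw)^{1/p}\leq\lambda\,\cE_{k+1}(w)^{1/p}\qquad\text{for all $k$ and $w$}.
\end{equation}
Let $K,K'$ be adjacent of level $k$, and put $J:=I(K)\cap I(K')$. Then $|J|\geq(N-2b)^d$, so $I(K)\setminus J$ has proportion at most $C/N$ in $I(K)$. Let $w_J(K)$ and $w_J(K')$ be the means of $w(K[a])$ and $w(K'[a])$ over $a\in J$. We have
\[
 w_J(K)-Pw(K)=-\frac1{|J|}\sum_{a\in I(K)\setminus J}\bigl(w(K[a])-Pw(K)\bigr).
\]
H\"older's inequality, \eqref{eq:poincare} and $1-1/p\geq1/3$ give
\begin{equation}\label{eq:error}
 |w_J(K)-Pw(K)|\leq CN^{-1/3}N^{1-d/p}\cE_K(w)^{1/p},
\end{equation}
and likewise for $K'$.

For $a\in J$, the straight path from $K[a]$ to $K'[a]$ has $N$ edges, and it stays in $\cK$ by \eqref{eq:safe}. Each edge of level $k+1$ lies on at most $N$ straight paths with $N$ edges. Applying H\"older's inequality along each path and summing over all edges $\{K,K'\}$ of level $k$, we obtain
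\begin{equation}\label{eq:main}
 \sum_{\{K,K'\}}|w_J(K)-w_J(K')|^p\leq(N-2b)^{-d}N^{p}\,\cE_{k+1}(w).
\end{equation}
Each cube has at most $2d$ neighbours, and $\sum_K\cE_K(w)\leq\cE_{k+1}(w)$. Combining \eqref{eq:error} and \eqref{eq:main} by Minkowski's inequality gives \eqref{eq:contraction} with
\[
 \lambda=(1+CN^{-1/3})N^{1-d/p}.
\]
Finally, $\log\lambda\leq N^{-1/3}(C-d^{-1}\log N)$, which is negative for large $N$.

\smallskip
\noindent\emph{Step 3: random branches.} Consider the Markov chain which moves from $K$ to $K[a]$, with $a$ uniform in $I(K)$. Let $u_\infty$ be the limit of $u$ along the chain, and let $H(K)$ be its expectation when the chain starts at $K$. By bounded convergence, $H=\lim_jP^ju$ pointwise, so $PH=H$. By \eqref{eq:contraction},
\[
 \cE_k(H)^{1/p}\leq\limsup_{j\to\infty}\lambda^j\cE_{k+j}(u)^{1/p}=0
\]
for every $k$. Now \eqref{eq:poincare} shows that $H(K[a])=H(K)$ for $a\in I(K)$. So $H(K_k)=H(K_0)$ along the chain $(K_k)$ started at $K_0$. Since $H(K_k)$ is the conditional expectation of $u_\infty$ given the first $k$ steps, the martingale convergence theorem gives $u_\infty=H(K_0)$ almost surely.

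A cube of level $k$ is visited with probability at most $(N-b)^{-dk}$, and a point lies in at most $2^d$ such cubes. Hence each endpoint has probability zero, and a set of branches of probability one has uncountably many endpoints.
\end{proof}

\subsection{Bounds for the energy exponent}

Let $X$ be a K3 surface with $\rho=\rho(X)\geq4$. We take $L=\NS(X)$ and $D=D(X)$, and use the notation $\cA$, $O_4$, $\Gamma$ of Section~\ref{sec:prelim}. Let $N_0$ be given by Proposition~\ref{prop:liouville} for $b=(d+1)4^d$.

\begin{proposition}\label{prop:lower}
There is $C_1=C_1(\rho)$ such that the following holds for $N\geq N_0$. If $L$ has no roots, or if $D\geq C_1N^{4\rho(\rho-1)}$, then $\fp(\Gamma)\geq d-N^{-1/3}$.
\end{proposition}

\begin{proof}
Let $M$ be as in Proposition~\ref{prop:system}. Since $e^M=e^{M_0}(d+4)N^2$, we can choose $C_1$ so that $D\geq C_1N^{4\rho(\rho-1)}$ makes the right-hand side of \eqref{eq:long} greater than $\sqrt2$. A root $r$ has $\|r\|_x=\sqrt2$ for $x\in r^\perp\cap\HH$. Under either hypothesis, therefore, $\Omega_M$ meets no root hyperplane.

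By Proposition~\ref{prop:volume}, there is a point $o\in\Omega_{M_0}\subset\Omega_M$. After translating by $\Op(L)$, we may assume that $o\in\cA$. For the system $\cK$ of Proposition~\ref{prop:system}, all the points $x_K$ then lie in $\cA\cap\Omega_M$.

We claim that $\cA\cap\Omega_M$ lies within bounded distance of $\Gamma o$. By Lemma~\ref{lem:compact}, $\Omega_M\subset\Op(L)Z$ for a compact set $Z$. The set $Z$ meets finitely many chambers $g_1\cA,\ldots,g_s\cA$, where $g_j\in\Op(L)$. If $x\in\cA\cap gZ$, then $g^{-1}\cA=g_j\cA$ for some $j$. Thus $gg_j$ stabilizes $\cA$, and $x\in(gg_j)g_j^{-1}Z$. The claim follows because $\Gamma$ has finite index in the stabilizer of $\cA$.

Choose $\gamma_K\in\Gamma$ with $\dist(\gamma_Ko,x_K)$ bounded independently of $K\in\cK$. The points $x_K$ are uniformly separated, so the fibers of $K\mapsto\gamma_K$ have bounded size. If $K'$ is adjacent to $K$ or is a child of $K$, then $\dist(x_K,x_{K'})$ is bounded. By properness of the action, so is $|\gamma_K^{-1}\gamma_{K'}|$. These bounds may depend on $L$ and $N$.

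Along a branch $(K_k)$ we have $\dist(o,x_{K_k})\geq k\log N$, so $|\gamma_{K_k}|$ grows at least linearly. Consecutive terms are therefore at Floyd distance $O(k^{-2})$, and $\gamma_{K_k}$ converges to a point of $\partial_F\Gamma$. The orbit points $\gamma_{K_k}o$ converge to the endpoint of the branch. In particular, the limit set is infinite and $\Gamma$ is non-elementary. By Theorem~\ref{thm:floyd}, branches with distinct endpoints give distinct points of $\partial_F\Gamma$.

Let $p=d-N^{-1/3}$, and let $u:\overline\Gamma\to\RR^m$ be continuous with finite $p$-energy. The function $K\mapsto u(\gamma_K)$ is bounded and converges along every branch. By Lemma~\ref{lem:basic}~(i), the sum of its energies $\cE_k$ is finite. Proposition~\ref{prop:liouville} now shows that $u|_{\partial_F\Gamma}$ has an uncountable fiber. So no map as in Definition~\ref{def:exponent} exists for $p$ or for any smaller exponent.
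\end{proof}

For the opposite estimate, we enlarge $\cA$ to a convex set whose walls are disjoint.

\begin{proposition}\label{prop:upper}
If $L$ has a root, then $\delta(\Gamma)\leq d-cD^{-(\rho+1)}$.
\end{proposition}

\begin{proof}
Fix a root $r$, and put $\HH_r:=r^\perp\cap\HH$. For $g\in O_4$ we have $(gr,r)\equiv-2\pmod4$, so $|(gr,r)|\geq2$. If $x\in\HH_r\cap g\HH_r$, then the Cauchy--Schwarz inequality in the negative definite space $x^\perp$ gives $gr=\pm r$. Thus the distinct $O_4$-translates of $\HH_r$ are disjoint.

Let $E$ be the closure of the component of their complement which contains $\cA$. Let $\Gamma'$ be the stabilizer of $E$ in $O_4$, so that $\Gamma\subset\Gamma'$. The interior of $E/\Gamma'$ embeds in $\HH/O_4$. By Proposition~\ref{prop:volume},
\begin{equation}\label{eq:interior}
 \vol(E/\Gamma')\leq CD^{(\rho+1)/2}.
\end{equation}

The boundary of $E$ is a disjoint union of hyperplanes, each with an inward normal in $O_4r\cup O_4(-r)$. An element of $O_4$ which sends an inward normal of $E$ to an inward normal of $E$ preserves $E$. Hence $\partial E/\Gamma'$ consists of at most two copies of $\HH_r/O_{4,r}$, where $O_{4,r}$ is the stabilizer of $r$ in $O_4$.

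The lattice $L_r:=r^\perp\cap L$ has rank $\rho-1\geq3$. The sublattice $L_r\oplus\ZZ r$ consists of the $v\in L$ with $(v,r)$ even, so it has index at most 2, and $|\det L_r|\leq2D$. Let $g\in\Op(L_r)$ be congruent to the identity modulo 8, and extend it to $L_\QQ$ by $gr=r$. Since $2L\subset L_r\oplus\ZZ r$, we have $(g-1)L\subset4L_r$, so $g\in O_{4,r}$. Such $g$ form a subgroup of index at most $8^{\rho^2}$ in $\Op(L_r)$. Proposition~\ref{prop:volume}, applied to $L_r$, bounds the $d$-dimensional volume:
\begin{equation}\label{eq:boundary}
 \vol(\partial E/\Gamma')\leq CD^{\rho/2}.
\end{equation}

The convex set $E$ contains the convex hull of the limit set of $\Gamma'$. Its $1$-neighbourhood is obtained by attaching a collar of width one to each boundary hyperplane. By \eqref{eq:interior} and \eqref{eq:boundary},
\[
 v(\Gamma')\leq\vol(E/\Gamma')+(\cosh1)^d\vol(\partial E/\Gamma')\leq CD^{(\rho+1)/2}.
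\]
So $\Gamma'$ is geometrically finite. It is non-elementary, because the stabilizer of a boundary hyperplane acts on that hyperplane with finite covolume. It has infinite covolume, because its limit set misses the open ball beyond such a hyperplane. The assertion follows from Theorem~\ref{thm:bc} and $\delta(\Gamma)\leq\delta(\Gamma')$.
\end{proof}

\begin{theorem}\label{thm:exponent}
Let $\rho=\rho(X)\geq4$. If $X$ contains no $(-2)$-curve, then $\fp(\Aut(X))=\rho-2$. Otherwise,
\begin{equation}\label{eq:two-sided}
 c\,D(X)^{-(\rho+1)}\leq\rho-2-\fp(\Aut(X))\leq C\,D(X)^{-1/(12\rho(\rho-1))},
\end{equation}
where $c,C>0$ are absolute constants.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, $\fp(\Aut(X))=\fp(\Gamma)\leq\max\{1,\delta(\Gamma)\}\leq d$. If there are no roots, we let $N\to\infty$ in Proposition~\ref{prop:lower}.

Suppose that there is a root. Since $d\geq2$, the first inequality follows from Proposition~\ref{prop:upper} once we take $c\leq1$. If $D\geq C_1N_0^{4\rho(\rho-1)}$, the second follows from Proposition~\ref{prop:lower} with $N=\lfloor(D/C_1)^{1/(4\rho(\rho-1))}\rfloor$. For smaller $D$ it holds after enlarging $C$, because $\fp\geq1$. The constants can be made absolute since $\rho\leq22$.
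\end{proof}

\subsection{Rigidity}

Let $\cL$ be the set of isometry classes of the lattices $\NS(X)$, where $\rho(X)\geq4$ and $X$ contains a $(-2)$-curve.

\begin{theorem}\label{thm:rigidity}
The following hold.
\begin{enumerate}
\item The map on $\cL$ which sends $\NS(X)$ to the quasi-isometry class of $\Aut(X)$ has finite fibers.
\item There is an absolute constant $C_0$ with the following property. If $\NS(X)\in\cL$, $D(X)\geq C_0$, and $Y$ is a K3 surface with $\Aut(Y)\qi\Aut(X)$, then $\NS(Y)\in\cL$, $\rho(Y)=\rho(X)$, and $D(X)^{1/C_0}\leq D(Y)\leq D(X)^{C_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Regard $\fp$ as a function on $\cL$. It suffices to show that this function has finite fibers. Fix a rank $\rho\leq22$ and a value $t$ of $\fp$ attained in that rank. The first inequality in \eqref{eq:two-sided} shows that $\rho-2-t>0$. The second then bounds the discriminant of every member of $\cL$ with rank $\rho$ and value $t$. There are only finitely many integral lattices of given rank and bounded discriminant.

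(ii) By \eqref{eq:two-sided}, there is $D_1\geq2$ such that
\begin{equation}\label{eq:window}
 \rho-3<\fp<\rho-2
\end{equation}
for all members of $\cL$ with discriminant at least $D_1$. Let $\cL_0\subset\cL$ consist of the lattices which share their value of $\fp$ with a member of discriminant less than $D_1$. This set is finite by the proof of (i). Take $C_0$ larger than all its discriminants.

For $X$ and $Y$ as in the statement, $\NS(X)\notin\cL_0$. Hence \eqref{eq:window} holds for $X$, and $\fp(\Aut(Y))=\fp(\Aut(X))$ is not an integer. The exponent is an integer in Picard rank at most 3, and also in the absence of $(-2)$-curves. So $\NS(Y)\in\cL$. By the definition of $\cL_0$ we have $D(Y)\geq D_1$, and \eqref{eq:window} gives $\rho(Y)=\rho(X)=:\rho$. Comparing \eqref{eq:two-sided} for $X$ and $Y$, we obtain
\[
 D(Y)\leq C\,D(X)^{12\rho(\rho^2-1)},
\]
and the same inequality with $X$ and $Y$ exchanged. Both discriminants are at least 2, so the assertion follows after enlarging $C_0$.
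\end{proof}

\begin{remark}\label{rem:sharp}
We explain why the hypotheses are needed. Every even hyperbolic lattice of rank at most 10 is the N\'eron--Severi lattice of a complex K3 surface \cite[Corollary~14.3.1]{Huy16}. For such a lattice $L$, the rescalings $L(k)$ with $k\geq2$ have no roots and have the same orthogonal group. So (i) fails without a $(-2)$-curve. It also fails in Picard rank 3, since the lattices $U\oplus\langle-2k\rangle$ all have roots, while only finitely many quasi-isometry classes occur in that rank \cite[Section~4.1]{Kik26}.

Finally, (ii) fails for small discriminants. Baragar's surface of Picard rank 4, discussed in \cite[Section~4.2]{Kik26}, and Vinberg's surfaces of Picard rank 20 \cite{Vin83} contain $(-2)$-curves. Their automorphism groups are all quasi-isometric to the free group of rank 2.
\end{remark}

Our method does not recover the rational isometry given by \cite[Theorem~D]{Kik26} for surfaces of Sierpi\'nski type. We leave this as a question.

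\begin{question}
In the situation of Theorem~\ref{thm:rigidity}~(ii), with $C_0$ sufficiently large, must there be an isometry $\NS(X)_\QQ\to\NS(Y)_\QQ$ which identifies the sets of roots?
\end{question}

\section{Infinite quasi-isometry classes}\label{sec:infinite}

\subsection{Arbitrary automorphism groups}

By Theorem~\ref{thm:rigidity}, every infinite subset of $\cL$ gives infinitely many quasi-isometry classes. We first apply this without requiring hyperbolicity.

\begin{corollary}\label{cor:all}
For each $\rho\in\{4,\ldots,20,22\}$, the automorphism groups of K3 surfaces of Picard rank $\rho$ fall into infinitely many quasi-isometry classes. For $\rho\leq20$, this holds already over $\CC$.
\end{corollary}

\begin{proof}
For $\rho\leq20$, choose a primitive negative definite sublattice $R\subset U\oplus E_8^{\oplus2}$ of rank $\rho-3$. For $k\geq1$, the lattice $U\oplus\langle-2k\rangle\oplus R$ embeds primitively in $U^{\oplus3}\oplus E_8^{\oplus2}$. By the surjectivity of the period map, it is the N\'eron--Severi lattice of a complex K3 surface. It has a root, and its discriminant tends to infinity with $k$.

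For $\rho=22$, take the Kummer surface of the square of a supersingular elliptic curve in odd characteristic $\ell$. It contains $(-2)$-curves and has discriminant $\ell^2$, and we let $\ell$ vary.
\end{proof}

\subsection{Case of Picard rank 5}

\begin{theorem}\label{thm:five}
There are infinitely many complex K3 surfaces of Picard rank 5 whose automorphism groups are non-elementary, convex-cocompact, and pairwise not quasi-isometric. Hence $Q_5=\infty$, and $Q_\rho=\infty$ if and only if $\rho\in\{4,5\}$.
\end{theorem}

We use Nikulin's lattices \cite{Nik83}
\[
 L_m:=\langle2\cdot3^{2m+1}\rangle\oplus A_2^{\oplus2}\qquad(m\geq1),
\]
where $A_2$ is negative definite. They are even of signature $(1,4)$, have roots, and satisfy $|\det L_m|=2\cdot3^{2m+3}$. The following property is due to Nikulin, and we include a short proof.

\begin{lemma}\label{lem:nikulin}
For every primitive isotropic $e\in L_m$, the lattice $e^\perp/\ZZ e$ contains three linearly independent roots.
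\end{lemma}

\begin{proof}
Identify $A_2$ with the Eisenstein integers, with pairing $-\operatorname{Tr}(v\bar w)$, and put $\theta:=\sqrt{-3}$. Writing $e=(x,v_1,v_2)$, we have
\[
 |v_1|^2+|v_2|^2=3^{2m+1}x^2.
\]
The norm of an Eisenstein integer is $0$ or $1$ modulo 3, according as the integer is divisible by $\theta$ or not. So if a sum of two norms is divisible by 3, both integers are divisible by $\theta$. Repeating this argument, we find that $v_1$ and $v_2$ are divisible by $\theta^{2m+1}=\pm3^m\theta$. Every multiple of $\theta$ has trace divisible by 3. Hence $(e,L_m)=n\ZZ$ for a positive integer $n$ divisible by $3^{m+1}$.

Extend $e$ to a basis of $e^\perp$, and then to a basis of $L_m$ by a vector $f$ with $(e,f)=n$. Expanding the Gram determinant in this basis gives
\[
 |\det(e^\perp/\ZZ e)|=|\det L_m|/n^2\leq6.
\]
The Hermite constant in dimension 3 is $2^{1/3}$. By Minkowski's theorem on successive minima, there are independent $w_1,w_2,w_3\in e^\perp/\ZZ e$ with $\prod_i|w_i^2|\leq2\cdot6=12$. Each factor is a positive even integer, so each equals 2.
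\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By \cite[Corollary~14.3.1]{Huy16}, there is a complex K3 surface $X_m$ with $\NS(X_m)\cong L_m$. Theorem~\ref{thm:exponent} gives
\[
 \fp(\Aut(X_m))<3,\qquad\lim_{m\to\infty}\fp(\Aut(X_m))=3.
\]
Along a subsequence, these numbers are strictly increasing and greater than 1. The corresponding groups are non-elementary, and pairwise not quasi-isometric by Lemma~\ref{lem:basic}~(ii). By Lemma~\ref{lem:nikulin}, every genus-one fibration on $X_m$ has finite Mordell--Weil group. So the groups are convex-cocompact and hyperbolic by Theorem~\ref{thm:cc}, and $Q_5=\infty$.

The remaining ranks are treated in \cite[Theorem~A and Section~4.1]{Kik26}, where it is shown that $Q_4=\infty$ and that $Q_\rho<\infty$ for $\rho\notin\{4,5\}$.
\end{proof}

\end{document}
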